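# BFGS at non-isolated minima: superlinear convergence under the Polyak–Łojasiewicz condition, and a sharp threshold for its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical superlinear convergence theorems for quasi-Newton methods assume a positive definite Hessian at the solution, which is impossible when minimizers are not isolated. We replace this assumption by the Polyak–Łojasiewicz (PŁ) inequality, with no convexity. Unmodified BFGS, DFP and the whole convex Broyden class converge locally and Q-superlinearly with a Wolfe line search. The basin does not depend on the dimension, and the explicit rate involves only the codimension of the solution set. For BFGS runs started anywhere we find a sharp threshold. Convergence to a PŁ minimizer is superlinear whenever $\|\nabla f(x_k)\|/\cos^2\theta_k$ is eventually below a fixed constant, where $\theta_k$ is the angle between the step and the negative gradient. There are runs for which this ratio is bounded and convergence is only linear.

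## 1. Introduction

### 1.1 Previous results

Symmetry and overparameterization produce manifolds of minimizers. For $C^2$ functions, the PŁ inequality near a minimizer says exactly that the minimizers form a manifold and that the Hessian is positive definite on its normal space [RB1]. The basic question is which standard algorithms keep their fast local convergence in this setting.

For methods that use Hessians, the answer is positive for cubic regularization [NP, YZS, RB1], trust regions with truncated conjugate gradients [RB2], and a MINRES-based line-search method [ZLOM]. For quasi-Newton methods, the best results we know are the following.

- **Positive definite Hessian.** Superlinear convergence is classical [BDM, Po, BNY, BN], and explicit rates appear in [RN, JM]. For strongly convex $f$ on $\mathbb R^n$ with condition number $\kappa=L/\mu$, Jin, Jiang and Mokhtari [JJM] analyze BFGS with a Wolfe line search. Started near the solution, their rates are $(Cn\kappa/k)^k$ for $B_0=LI$ and $(Cn\log\kappa/k)^k$ for $B_0=\mu I$.
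- **Convex and PŁ.** Ding, Jin, Yang and Zhou [DJYZ] prove linear convergence of BFGS. Convexity excludes curved solution sets.
- **Nonconvex and PŁ.** Wang, Fadili and Ochs [WFO] prove a rate $(C/\sqrt k)^{k/2}$ for the gradient norm of a different algorithm, a cubically regularized SR1 method. It needs the Lipschitz constants as input, and $C$ grows polynomially with $n$.
- **General nonconvex functions.** BFGS can fail to converge [Da, Ma, Di].

To our knowledge, not even local convergence of unmodified BFGS was known under the PŁ inequality alone. The obstacle is the one met in [RB2]: near a curved solution set, the Hessian is indefinite arbitrarily close to the minimizers.

### 1.2 Setting

Let $f:\mathbb R^n\to\mathbb R$ be $C^1$. Given $x_0$ and $B_0\succ0$, put
$$g_k=\nabla f(x_k),\quad p_k=-B_k^{-1}g_k,\quad s_k=\alpha_kp_k,\quad x_{k+1}=x_k+s_k,\quad y_k=g_{k+1}-g_k .$$
Define
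$$\hat g_k=\frac{g_k}{\sqrt{g_k^TB_k^{-1}g_k}},\qquad \hat y_k=\frac{y_k}{\sqrt{y_k^Ts_k}},\qquad m_k=\frac{s_k^TB_ks_k}{y_k^Ts_k},\qquad v_k=\sqrt{m_k}\,\hat y_k+\hat g_k .$$
Since $B_ks_k=-\alpha_kg_k$, the usual update of the convex Broyden class reads
$$B_{k+1}=B_k-\hat g_k\hat g_k^T+\hat y_k\hat y_k^T+\phi_kv_kv_k^T,\qquad 0\le\phi_k\le\bar\phi\le1. \tag{1}$$
BFGS is $\phi_k=0$ and DFP is $\phi_k=1$. The method is invariant under affine changes of variables. If it stops because $g_k=0$, our statements refer to the iterations performed.

Fix $0<c_1<1/2$, $c_1<c_2<1$ and $\Gamma>1$. We allow any line search with the following properties.

- **(L1)** The step satisfies the Armijo condition $f(x_{k+1})\le f(x_k)+c_1g_k^Ts_k$ and the curvature condition $g_{k+1}^Ts_k\ge c_2g_k^Ts_k$.
- **(L2)** $\alpha_k=1$ whenever the unit step satisfies the strong Wolfe conditions, that is, Armijo and $|g_{k+1}^Ts_k|\le c_2|g_k^Ts_k|$.
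- **(L3)** $\alpha_k$ is the last of finitely many positive trial values. Each trial is at most $1$, or at most $\Gamma$ times an earlier trial that satisfied Armijo.

The usual weak and strong Wolfe bracketing searches, which start at $1$ and extrapolate by a bounded factor, have these properties.

We say that **(A)** holds on an open convex set if $f$ is $C^2$ there and, for constants $0<\mu\le L$, $M>0$ and $f^*$,
$$\|\nabla^2f(x)\|\le L,\qquad \|\nabla^2f(x)-\nabla^2f(x')\|\le M\|x-x'\|,\qquad 0\le f(x)-f^*\le\frac{\|\nabla f(x)\|^2}{2\mu}.$$
A *PŁ minimizer* is a point $x^*$ such that (A) holds near $x^*$ with $f^*=f(x^*)$. We write $\kappa=L/\mu$ and $\Delta_k=f(x_k)-f^*$, and let $\theta_k$ be the angle between $p_k$ and $-g_k$. With $\|v\|_G^2=v^TGv$, the identity $-g_k^Tp_k=\|g_k\|_{B_k^{-1}}\|p_k\|_{B_k}$ gives
$$\cos^2\theta_k\ge1/\operatorname{cond}(B_k). \tag{2}$$

### 1.3 New results

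**Theorem 1 (local superlinear convergence).** There are constants $c,C>0$, depending only on $c_1,c_2,\Gamma$, with the following property. Suppose that (A) holds on the ball of radius $R$ about $x_0$, that $B_0=\beta I$ with $\mu\le\beta\le L$, and that
$$\sqrt{2\Delta_0/\mu}\;\le\;c\,\min\Big\{\frac R\kappa,\ \frac{\mu}{M\kappa^6}\Big\}. \tag{3}$$
Then admissible steps exist at every iteration, and every run of (1) has the following properties.

(a) The iterates converge to a point $x^*$ with $f(x^*)=f^*$. Moreover $\Delta_{k+1}\le(1-c/\kappa)\Delta_k$ and $\|x_k-x^*\|\le C\sqrt{\kappa\Delta_k/\mu}$.

(b) $\frac{\beta}{2\kappa}I\preceq B_k\preceq2\kappa\beta I$ for all $k$.

(c) Let $r=\operatorname{rank}\nabla^2f(x^*)$ and
$$\Psi=\frac{r\,\big(\beta/\mu+\log(L/\beta)\big)}{1-\bar\phi+\bar\phi/\kappa}.$$
Then $\alpha_k\ne1$ for at most $C\Psi$ indices, and
$$\sum_{k\ge0}\frac{\Delta_{k+1}}{\Delta_k}\le C\Psi,\qquad \Delta_k\le\Big(\frac{C\Psi}{k}\Big)^k\Delta_0\quad(k\ge1),\qquad \sum_{k\ge0}\frac{\|x_{k+1}-x^*\|^2}{\|x_k-x^*\|^2}<\infty .$$

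For BFGS, $\Psi=r\kappa$ when $B_0=LI$, and $\Psi=r(1+\log\kappa)$ when $B_0=\mu I$. These are the local strongly convex rates of [JJM], with $n$ replaced by the codimension $r$ of the solution set. The algorithm needs no problem constants, because any $\beta>0$ lies in $[\mu,L]$ after decreasing $\mu$ or increasing $L$. In fact any initial matrix works.

**Corollary 2.** Every PŁ minimizer has a neighborhood $\mathcal V$ and a constant $c_*>0$ with the following property. Suppose $x_0\in\mathcal V$, $\Lambda^{-1}I\preceq B_0\preceq\Lambda I$ and $\Lambda^{30}\Delta_0\le c_*$. Then $x_k$ converges Q-superlinearly to a local minimizer, $B_k$ and $B_k^{-1}$ are bounded, and $\alpha_k=1$ eventually.

A run that starts far away may arrive with a matrix $B_k$ that degenerates as it approaches. The next two theorems determine how much degeneration is harmless.

**Theorem 3 (arbitrary runs).** Let $\bar\phi<1$ and let $x^*$ be a PŁ minimizer. There is $h>0$, depending only on $\mu,L,M,c_1,c_2,\bar\phi$, with the following property. Suppose that a run with arbitrary $x_0$ and $B_0\succ0$ has $x^*$ as an accumulation point, and that
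$$\|g_k\|\le h\cos^2\theta_k\quad\text{for all large }k. \tag{4}$$
Then $x_k\to x^*$ Q-superlinearly, $B_k$ and $B_k^{-1}$ are bounded, and $\alpha_k=1$ eventually.

By (2), every BFGS run converging to a PŁ minimizer therefore obeys a dichotomy. Either $\operatorname{cond}(B_k)$ is bounded and convergence is superlinear, or $\operatorname{cond}(B_k)>h/\|g_k\|$ infinitely often. The second case occurs, at exactly this order of growth.

**Theorem 4 (sharpness).** For all $c_1,c_2$ as above and every $\rho<1$ close enough to $1$, there is a function on $\mathbb R^3$ with a PŁ minimizer at $0$, and a BFGS run converging to $0$, such that every step is a unit step satisfying the strong Wolfe conditions and
$$\Delta_k=\rho^{2k}\Delta_0,\qquad \cos^2\theta_k\asymp\|g_k\|,\qquad \operatorname{cond}(B_k)\asymp1/\|g_k\| .$$
If the last two relations are dropped, $f$ can be taken globally PŁ and of any prescribed finite smoothness.

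So the classical local theorem extends to PŁ minimizers, but the classical fact that convergence implies superlinear convergence does not. A weak safeguard restores it.

**Corollary 5.** Let $\bar\phi<1$ and $\tau_0>0$. Before each line search, reset $B_k$ to $I$ if $\cos^4\theta_k<\tau_0\|g_k\|$. If the run accumulates at a PŁ minimizer, then it makes finitely many resets and converges Q-superlinearly to that point.

Because (3) is dimension-free, Theorem 1 also applies to wide neural networks from random initialization (Section 6).

**Idea of the proof of Theorem 1.** Let $A$ be the Hessian at the limit and $P$ the projector onto its kernel. The update (1) is built from gradients, and $P$ almost annihilates gradients. Hence $PB_k$ barely moves, and it converges to some $Y$. The matrix $G=A+Y^TY$ is positive definite, and $y_k=Gs_k$ up to summable relative errors. The algorithm thus behaves as if the Hessian were $G$, a matrix determined by the run itself.

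## 2. Two lemmas

From now on $f^*=0$, and a *minimizer* is a zero of $f$ in the set where (A) holds. The first lemma collects known facts (see [RB1]) in quantitative form.

**Lemma 6.** Let (A) hold on $\mathcal U$. Let $x\in\mathcal U$, put $d=d(x)=\sqrt{2f(x)/\mu}$, and suppose that the closed ball of radius $d$ about $x$ lies in $\mathcal U$.

(i) That ball contains a minimizer $\bar x$, and $\mu d\le\|\nabla f(x)\|\le Ld$.

Now let $z$ be any minimizer, $A=\nabla^2f(z)$, $P$ the orthogonal projector onto $\ker A$, and $\varepsilon=M(\|x-z\|+d)$.

(ii) The spectrum of $A$ lies in $\{0\}\cup[\mu,L]$.

(iii) $\|P\nabla f(x)\|\le\varepsilon d$.

(iv) If $G=A+\beta P$ with $\beta\ge\mu$, then $\big|\,\|\nabla f(x)\|_{G^{-1}}-\sqrt{2f(x)}\,\big|\le2(\varepsilon/\mu)\sqrt{2f(x)}$.

*Proof.* (i) The bound $\mu d\le\|\nabla f\|$ is the PŁ inequality. Along the gradient flow from $x$, as long as $f>0$, we have $\dot d=-\|\nabla f\|^2/(\mu d)\le-\|\dot x\|$. So the trajectory has length at most $d$. It converges, and its limit $\bar x$ is a minimizer because $f$ decays exponentially. The upper bound follows from $\nabla f(\bar x)=0$.

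(ii) Clearly $A\succeq0$. Along a unit eigenvector with eigenvalue $\lambda$, the PŁ inequality gives $\lambda t^2\le\lambda^2t^2/\mu+o(t^2)$.

(iii), (iv) Put $e=x-\bar x$. On the segment $[\bar x,x]$ we have $\|\nabla^2f-A\|\le\varepsilon$. Therefore
$$\|\nabla f(x)-Ae\|\le\varepsilon d,\qquad |2f(x)-e^TAe|\le\varepsilon d^2=2f(x)\,\varepsilon/\mu .$$
Now use $PA=0$ for (iii). For (iv), use $\|Ae\|^2_{G^{-1}}=e^TAe$ and $G\succeq\mu I$. ∎

Let $\omega(t)=t-1-\log t$. We use the potential of Byrd and Nocedal [BN],
$$\psi_G(B)=\operatorname{tr}(G^{-1}B)-\log\det(G^{-1}B)-n=\sum_i\omega\big(\lambda_i(G^{-1}B)\big)\ge0 .$$
It is convex in $B$. Let $\|\cdot\|_*$ be the nuclear norm. If $G,G'\succeq\frac12I$, differentiating along the segment $[G,G']$ gives
$$|\psi_G(B)-\psi_{G'}(B)|\le(4\|B\|+2)\,\|G-G'\|_* . \tag{5}$$

Part (i) of the next lemma goes back to Fletcher [Fl]. See [RN] for estimates of both kinds.

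**Lemma 7.** Consider one update $B\mapsto B_+$ of the form (1), and suppose that $y=Gs$ for some $G\succ0$. Suppose $b_-G\preceq B\preceq b_+G$ with $0<b_-\le1\le b_+$.

(i) $b_-G\preceq B_+\preceq b_+G$.

(ii) Put $V=\|Bs\|^2_{G^{-1}}/y^Ts-m^2$. Then $V\ge0$ and
$$\psi_G(B)-\psi_G(B_+)\ge\omega(m)+\Big(1-\phi+\frac{\phi}{2b_+}\Big)\frac Vm .$$

*Proof.* Since $B_+$ is affine in $\phi$, it suffices to treat $\phi=0$ and $\phi=1$. After a change of variables and scaling, $G=I$ and $y=s$ is a unit vector. Then $V=\|Bs-ms\|^2$.

(i) For any vector $w$, we have $w^TB_+w=(s^Tw)^2+\min_t\|w-ts\|_B^2$ if $\phi=0$, and $w^TB_+w=(s^Tw)^2+\|w-(s^Tw)s\|_B^2$ if $\phi=1$. In both cases the second term lies between $b_-$ and $b_+$ times $\|w\|^2-(s^Tw)^2$.

(ii) For $\phi=0$, the trace changes by $1-m-V/m$ and the determinant is divided by $m$. This gives equality.

For $\phi=1$, the trace changes by $1-m$ and the determinant is multiplied by $s^TB^{-1}s$. So the potential decreases by $\omega(m)+\log(m\,s^TB^{-1}s)$. Moreover
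$$m\,(m\,s^TB^{-1}s-1)=\|Bs-ms\|^2_{B^{-1}}\ge V/b_+ .$$
Since $V\le\|Bs\|^2\le b_+m$, the claim follows from $\log(1+t)\ge t/2$ on $[0,1]$. ∎

## 3. Proof of Theorem 1

In this section, implicit constants depend only on $c_1,c_2,\Gamma$. They do not depend on the constant $c$ in (3), which we take sufficiently small. We assume $\Delta_0>0$ and write $\sigma_k=\sqrt{\Delta_k}$.

### Step 0: normalization

By Lemma 6(i) there is a minimizer $z_0$ within distance $\sqrt{2/\mu}\,\sigma_0$ of $x_0$. Let $A_0$ be its Hessian, $P_0$ the projector onto $\ker A_0$, and $G^\circ=A_0+\beta P_0$. Then $\mu I\preceq G^\circ\preceq LI$. Put
$$W=\{x:\|x-z_0\|_{G^\circ}<\varrho\},\qquad \varrho=\tfrac1{100}\sqrt\mu\,\min\{R,\mu/M\}.$$
On $W$ we have $\|\nabla^2f-A_0\|\le\mu/100$. Hence $f\le\varrho^2$ and $d(x)\le\sqrt{2/\mu}\,\varrho$ there. Lemma 6(iv) applies with $\varepsilon\le\mu/40$, and gives $f\le\|\nabla f\|^2_{(G^\circ)^{-1}}$ on $W$.

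Change variables by $x\mapsto(G^\circ)^{1/2}x$, keeping the same names for all objects. The numbers $\mu,L,\beta,\kappa$ keep their original values. Put $b_-=\beta/L$, $b_+=\beta/\mu$ and $M'=M\mu^{-3/2}$. In the new variables:

- $W$ is a ball of radius $\varrho$ about $z_0$, on which (A) holds with constants $(\frac12,2,M')$.
- $\|x_0-z_0\|\le\sqrt{2\kappa}\,\sigma_0$. By (3), $\kappa\sigma_0\le100c\varrho$ and $\kappa^6M'\sigma_0\le c$.
- $\nabla^2f(z_0)=I-P_0$, $\;P_0B_0=P_0$, and $b_-I\preceq B_0\preceq b_+I$.
- With $r=\operatorname{rank}A_0$, we have $\operatorname{rank}(B_0-I)\le r$ and $\psi_I(B_0)\le r(\beta/\mu+\log(L/\beta))$.

For small $c$, all the points below, which lie within $O(\kappa\sigma_0)$ of $x_0$, belong to $W$. Also $r\ge1$, since otherwise Lemma 6(iii) would contradict the lower bound in Lemma 6(i) at $x_0$.

We prove by induction that
$$\tfrac12b_-I\preceq B_k\preceq2b_+I. \tag{6}$$
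Assume (6) for all $k<K$. Steps 1–3 prove it for $k=K$.

### Step 1: descent

Let $k<K$, and assume inductively that $\|x_k-x_0\|\le(4/c_1)\sqrt\kappa\,(\sigma_0-\sigma_k)$. Lemma 6(i) gives $\sigma_k\le\|g_k\|\le4\sigma_k$. By (2) and (6), $\cos\theta_k\ge1/(2\sqrt\kappa)$ and $\|p_k\|\lesssim\kappa\sigma_k$.

Suppose a trial point $x_k+tp_k$ lies in $W$ and satisfies Armijo, with function value $\sigma^2$, where $\sigma\ge0$. Then
$$c_1t\|p_k\|\frac{\sigma_k}{2\sqrt\kappa}\le\sigma_k^2-\sigma^2\le2\sigma_k(\sigma_k-\sigma).$$
By (L3) and induction on the trials, all trial steps therefore have length $O(\kappa\sigma_k)$ and stay in $W$.

In particular, one of the trials $1,\Gamma,\Gamma^2,\dots$ violates Armijo while still in $W$. The interval up to the first such trial contains a strong Wolfe step, by the usual mean value argument [NW, Lemma 3.1]. So admissible steps exist.

For the accepted step we obtain
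$$\|s_k\|\le(4/c_1)\sqrt\kappa\,(\sigma_k-\sigma_{k+1}), \tag{7}$$
which continues the induction on $k$. The curvature condition gives
$$2\|s_k\|^2\ge y_k^Ts_k\ge(1-c_2)|g_k^Ts_k|\gtrsim\sigma_k\|s_k\|/\sqrt\kappa .$$
Thus $\|s_k\|\gtrsim\sigma_k/\sqrt\kappa$. Together with Armijo and (7), this yields
$$\Delta_k-\Delta_{k+1}\gtrsim\frac{\Delta_k}\kappa,\qquad y_k^Ts_k\gtrsim\frac{\|s_k\|^2}{\kappa},\qquad m_k\le\frac{\alpha_k}{1-c_2}\lesssim\kappa . \tag{8}$$
For the last bound, use $\alpha_k=|g_k^Ts_k|/g_k^TB_k^{-1}g_k$ and $|g_k^Ts_k|\le\sigma_k^2/c_1$.

Define $\varepsilon_k=M'\sqrt\kappa\,\sigma_k$ and $\eta_k=\kappa^3\varepsilon_k$. The geometric decay in (8) gives
$$\sum_{k\le j<K}\varepsilon_j\lesssim\kappa\varepsilon_k,\qquad \sum_{k<K}\eta_k\lesssim\kappa^{9/2}M'\sigma_0\le c/\kappa . \tag{9}$$

### Step 2: a positive definite substitute for the Hessian

Let $z$ be a minimizer within $2\sigma_K$ of $x_K$. Let $A=\nabla^2f(z)$, and let $P$ be the projector onto $\ker A$. Define
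$$Y=PB_K,\qquad G=A+Y^TY .$$
We claim that $\operatorname{rank}A=r$ and
$$\|G-I\|\lesssim\eta_0,\qquad\|G-I\|_*\lesssim r\eta_0,\qquad \|y_k-Gs_k\|\lesssim\eta_k\|s_k\|\quad(k<K). \tag{10}$$

By (7), $\|x_k-z\|\lesssim\sqrt\kappa\,\sigma_k$ for $k\le K$. The Lipschitz bound on the Hessian and Lemma 6(iii) give, for $k<K$,
$$\|y_k-As_k\|\lesssim\varepsilon_k\|s_k\|,\qquad\|Py_k\|\lesssim\varepsilon_k\|s_k\|,\qquad\|Pg_k\|\lesssim\varepsilon_k\|g_k\| . \tag{11}$$
By (6) and (8), the vectors $\hat g_k$ and $\hat y_k$ have norm $O(\sqrt\kappa)$. By (11), their images under $P$ have norm $O(\sqrt\kappa\,\varepsilon_k)$. Since $m_k\lesssim\kappa$, formula (1) gives $\|P(B_{k+1}-B_k)\|_*\lesssim\kappa^2\varepsilon_k$. Summing with (9),
$$\|Y-PB_k\|_*\lesssim\eta_k . \tag{12}$$

Next, $\|A-(I-P_0)\|\le M'\|z-z_0\|\lesssim\varepsilon_0$. By Weyl's inequality, $r$ eigenvalues of $A$ are within $O(\varepsilon_0)$ of $1$, and the others are $O(\varepsilon_0)$. The latter vanish by Lemma 6(ii). So $A$ has rank $r$, and $A+P-I$ has rank at most $r$ and norm $O(\varepsilon_0)$. Subtracting the two estimates gives $\|P-P_0\|\lesssim\varepsilon_0$.

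The matrix $PB_0-P=(P-P_0)(B_0-I)$ therefore has rank at most $r$ and norm $O(\kappa\varepsilon_0)$. With (12), we get $\|Y-P\|\lesssim\eta_0$ and $\|Y-P\|_*\lesssim r\eta_0$. In particular $\|Y\|\le2$. The first two bounds in (10) follow from
$$G-I=(A+P-I)+Y^T(Y-P)+(Y-P)^TP .$$

Finally, $B_ks_k$ is a multiple of $g_k$, so (11) gives $\|PB_ks_k\|\lesssim\varepsilon_k\|B_ks_k\|\lesssim\kappa\varepsilon_k\|s_k\|$. With (12), $\|Ys_k\|\lesssim\eta_k\|s_k\|$. Since $y_k-Gs_k=(y_k-As_k)-Y^TYs_k$, the claim is proved.

### Step 3: closing the induction

For $k<K$, put $e_k=y_k-Gs_k$ and
$$G_k=G+\frac{e_ks_k^T+s_ke_k^T}{\|s_k\|^2}-\frac{(e_k^Ts_k)\,s_ks_k^T}{\|s_k\|^4}.$$
Then $G_k$ is symmetric, $G_ks_k=y_k$, and $\|G_k-G\|_*\lesssim\eta_k$. For small $c$, the spectra of $G$ and of every $G_k$ lie in $[\frac12,2]$.

Start from $b_-I\preceq B_0\preceq b_+I$. Exchanging $I$ and $G$ in such a two-sided bound widens it by a factor $1+O(\eta_0)$. Exchanging $G$ and $G_k$ widens it by a factor $1+O(\eta_k)$. By Lemma 7(i), update $k$ preserves a bound relative to $G_k$. By (9), the product of all these factors is $e^{O(c)}\le2$. This proves (6) for $k=K$.

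Hence (6) holds for all $k$. By (7) and (8), the iterates converge to a minimizer $x^*$. Returning to the original variables gives (a) and (b).

### Step 4: the potential

We continue in the normalized variables. Repeat Step 2 with $K=\infty$, $z=x^*$ and $Y=\lim_kPB_k$. The limit exists by the estimate preceding (12). (If the run stops, let $K$ be its last index.) We obtain $\operatorname{rank}\nabla^2f(x^*)=r$ and a single matrix $G$ satisfying (10) for all $k$.

Define $G_k$ as in Step 3, and let $V_k$ be the quantity in Lemma 7(ii) for $G_k$. Put
$$D_k=\omega(m_k)+V_k/m_k,\qquad\gamma=1-\bar\phi+\bar\phi/\kappa .$$
Since $B_k\preceq4\kappa G_k$, Lemma 7(ii) and (5) give
$$\psi_G(B_k)-\psi_G(B_{k+1})\ge\tfrac\gamma8D_k-O(\kappa\eta_k),\qquad\psi_G(B_0)\le\psi_I(B_0)+O(\kappa r\eta_0).$$
Summing, and using (9) and $\psi_G\ge0$, we find
$$\sum_kD_k\lesssim\Psi . \tag{13}$$

### Step 5: small $D_k$ forces a good unit step

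Let $\delta>0$ be a small constant, and suppose $D_k\le\delta$. Then $(1-m_k)^2+V_k\lesssim D_k$.

Put $a=y_k^Ts_k/\|s_k\|^2\in[\frac12,2]$. Then $|g_k^Tp_k|=p_k^TB_kp_k=m_ka\|p_k\|^2$, so $\|p_k\|\lesssim\sigma_k$. The Hessian therefore varies by $O(\varepsilon_k)$ on the segments $[x_k,x_k+p_k]$ and $[x_k,x_{k+1}]$. For $0\le t\le1$ it follows that
$$\frac{d^2}{dt^2}f(x_k+tp_k)=(a+O(\varepsilon_k))\|p_k\|^2=\big(1+O(\sqrt\delta+c)\big)\,|g_k^Tp_k| .$$
Since $c_1<\frac12$, the unit step satisfies the strong Wolfe conditions when $\delta$ and $c$ are small. By (L2), $\alpha_k=1$. Hence $g_k=-B_ks_k$ and $g_{k+1}=y_k-B_ks_k$, and
$$\frac{\Delta_{k+1}}{\Delta_k}\lesssim\frac{\|g_{k+1}\|^2_{G_k^{-1}}}{\|g_k\|^2_{G_k^{-1}}}=\frac{(1-m_k)^2+V_k}{m_k^2+V_k}\lesssim D_k .$$

If $D_k>\delta$, then $\Delta_{k+1}/\Delta_k\le1\lesssim D_k$ as well. So (13) bounds both the number of non-unit steps and $\sum_k\Delta_{k+1}/\Delta_k$ by $C\Psi$. The bound on $\Delta_k$ follows from the arithmetic–geometric mean inequality. The last claim in (c) follows from $\sigma_k\le\|x_k-x^*\|\lesssim\sqrt\kappa\,\sigma_k$. ∎

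**Proof of Corollary 2.** Let (A) hold on the ball of radius $2R$ about the minimizer, with $\mu\le1\le L$. Let $\mathcal V$ be the concentric ball of radius $R$. In the variables $B_0^{1/2}x$ the initial matrix is $I$, and (A) holds with constants $(\mu/\Lambda,\,L\Lambda,\,M\Lambda^{3/2})$ on the ball of radius $R\Lambda^{-1/2}$ about the starting point. Condition (3) then holds as soon as $\Lambda^{15}\sqrt{\Delta_0}$ is below a constant independent of $\Lambda$. ∎

## 4. Proof of Theorem 3

We show that $\Delta_k$ decays so much faster than $B_k$ degenerates that Corollary 2 eventually applies. Implicit constants may now depend on $\mu,L,M,c_1,c_2,\bar\phi$, but not on $h$ or on the run. We take $h\le1$ small and consider only large $k$.

### Step 1: convergence

This is the Łojasiewicz argument of [AMA]. The values $\Delta_k$ decrease to $0$, because $x^*$ is an accumulation point. Whenever $x_k$ is near $x^*$, Armijo and (4) give
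$$\Delta_k-\Delta_{k+1}\ge c_1\|g_k\|^{3/2}\|s_k\|\gtrsim\Delta_k^{3/4}\|s_k\| .$$
By concavity, $\|s_k\|\lesssim\Delta_k^{1/4}-\Delta_{k+1}^{1/4}$. Telescoping from an iterate close enough to $x^*$ shows that the run stays near $x^*$ and has finite length. Thus $x_k\to x^*$.

### Step 2: $f$ is almost a convex quadratic on the search ray

Fix $k$ and drop the index. Let $d=d(x)\asymp\|g\|$ and $u=p/\|p\|$. Let $A$ be the Hessian at the minimizer $\bar x$ of Lemma 6(i), let $P$ be the projector onto $\ker A$, and put $a=u^TAu\le L$.

By Lemma 6(ii), $\|Au\|$ and $\|(I-P)u\|$ are $O(\sqrt a)$. By Lemma 6(iii), $\|Pg\|\lesssim d\|g\|$. Hence $\cos\theta\lesssim\sqrt a+d$. Since $d\lesssim h\cos^2\theta$ by (4), for small $h$ we get
$$\cos\theta\lesssim\sqrt a,\qquad d\lesssim ha .$$

Put $t_*=|g^Tu|/a$. Then $t_*\lesssim d/\cos\theta$. Armijo and $\Delta_{k+1}\ge0$ also give $\|s\|\lesssim d/\cos\theta$. So $T=\max\{\|s\|,2t_*\}$ satisfies
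$$T\lesssim h\sqrt a,\qquad T^2\lesssim hd\to0 .$$
We claim that
$$u^T\nabla^2f(x+tu)\,u=(1+O(h))\,a\qquad(0\le t\le T). \tag{14}$$

Lipschitz continuity alone gives only the error $O(h\sqrt a)$, so we use the spectral gap. First,
$$\|\nabla f(x+tu)\|\lesssim d+t\|Au\|+t(d+t)\lesssim ha .$$
By Lemma 6(i), there is a minimizer within $O(ha)$ of $x+tu$. Let $A'$ be its Hessian. Then
$$\|\nabla^2f(x+tu)-A'\|\lesssim ha,\qquad\|A'-A\|\lesssim d+T+ha\lesssim h\sqrt a .$$
Split $u=Pu+(I-P)u$ in the expression $u^T(A'-A)u$. The terms containing $(I-P)u$ are $O(ha)$. For the remaining term, Lemma 6(ii) gives $0\preceq A'\preceq A'^2/\mu$, so
$$0\le(Pu)^TA'Pu\le\|(A'-A)Pu\|^2/\mu\lesssim h^2a .$$
This proves (14).

Put $\chi=at_*^2/(2f(x))$. Integrating (14) gives $y^Ts=(1+O(h))\,a\|s\|^2$, and
$$\frac{f(x+tu)}{f(x)}=1-\chi+\chi\Big(1-\frac t{t_*}\Big)^2+O(h\chi)\qquad(0\le t\le2t_*). \tag{15}$$
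Taking $t=t_*$ and using $f\ge0$ shows that $\chi\le1+O(h)$.

### Step 3: the potential

Let $G=\nabla^2f(x^*)+\mu P_*$, where $P_*$ is the projector onto $\ker\nabla^2f(x^*)$. By the spectral gap, $A+\mu P\to G$ as $k\to\infty$. Also $y=\|s\|\,(Au+O(h\sqrt a))$ and $(A+\mu P)^{-1}Au=(I-P)u$. With Lemma 6(iii) and (iv), we get for large $k$
$$\|y\|^2_{G^{-1}}=(1+O(h))\,y^Ts,\qquad\|g\|^2_{G^{-1}}=(1+O(h))\,2f(x),$$
$$g^TG^{-1}y=g^Ts+O(h)\,\|g\|_{G^{-1}}\|y\|_{G^{-1}} .$$
Put $q=\|\hat g\|^2_{G^{-1}}$. These estimates give
$$\frac mq=\frac{(g^Ts)^2}{y^Ts\,\|g\|^2_{G^{-1}}}=(1+O(h))\chi,\qquad\|\hat y\|^2_{G^{-1}}=1+O(h),\qquad\hat g^TG^{-1}\hat y=-\sqrt m+O(h\sqrt q).$$
In particular $m\lesssim q$, and the vector $v$ in (1) satisfies $\|v\|^2_{G^{-1}}=q-m+O(hq)$.

Write $\psi_k=\psi_G(B_k)$. We have $\det B_{k+1}\ge\det B_k/m$, with equality for BFGS. So (1) gives
$$\begin{aligned}\psi_k-\psi_{k+1}&\ge q-1-\log m-\phi\,(q-m)-O(h)(1+q)\\&=(1-\phi)\big(\omega(q)-\log(m/q)\big)+\phi\,\omega(m)-O(h)(1+q).\end{aligned}$$
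Let $E_k=\omega(q)+|\log\chi|$. Use $\chi\le1+O(h)$, $q\le2\omega(q)+2$ and $\phi\le\bar\phi<1$. For small $h$ we obtain
$$\psi_k-\psi_{k+1}\ge\tfrac12(1-\bar\phi)E_k-C_1h, \tag{16}$$
where $C_1$ does not depend on $h$.

### Step 4: conclusion

Below, "const" denotes quantities that may depend on the run but not on $k$. Summing (16) has two consequences.

First, $\psi_k\le C_1hk+\text{const}$. Since $|\log t|\le\omega(t)+1$,
$$\Lambda_k:=\max\{\|B_k\|,\|B_k^{-1}\|\}\le\text{const}\cdot e^{C_1hk}.$$

Second, at least $k/2-\text{const}$ of the indices $j<k$ satisfy $E_j\le4C_1h/(1-\bar\phi)$. At such an index, $\chi=1+O(h)$, and both $q$ and $m$ are $1+O(\sqrt h)$. But
$$m=(1+O(h))\frac{p^TBp}{a\|p\|^2}=(1+O(h))\frac{t_*}{\|p\|},$$
so $\|p\|=(1+O(\sqrt h))\,t_*$. By (14), the unit step satisfies the strong Wolfe conditions, and so it is taken. By (15), $\Delta_{j+1}\le C_2h\Delta_j$, with $C_2$ independent of $h$. At all other indices $\Delta_{j+1}\le\Delta_j$.

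Combining the two consequences,
$$\Lambda_k^{30}\Delta_k\le\text{const}\cdot\big(C_2h\,e^{60C_1h}\big)^{k/2}.$$
For small $h$ this tends to $0$. Corollary 2, applied with $(x_k,B_k)$ as initial data for a large $k$, completes the proof. ∎

**Proof of Corollary 5.** The directions actually used satisfy $\cos^4\theta_k\ge\min\{1,\tau_0\|g_k\|\}$. So the inequality in (4) holds whenever $x_k$ is close to $x^*$. Step 1 used it only there, and hence $x_k\to x^*$.

Take $\mu\le1\le L$. After any sufficiently late reset, Theorem 1(b) and (2) give $\cos\theta_k\ge1/(2\kappa)$ at every test up to and including the next reset. Since $g_k\to0$, no such reset occurs. The tail of the run is therefore unmodified, and Theorem 3 applies to it. ∎

## 5. Proof of Theorem 4

As in [Da, Ma], we first construct a self-similar orbit of the BFGS recursion and then fit a function to it. Our orbit converges to a minimizer.

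### The orbit

Fix an integer $j\ge2$. Put $\lambda=\rho^{1/j}$, $\xi=\rho/\lambda$ and $\tau=1-\xi^2$. For $\rho$ close to $1$, we have $0<\tau<\min\{c_2,\xi\rho\}$. Define
$$\mathsf c=\frac\tau{\xi\rho},\qquad\mathsf c'=\frac1{\xi(1+\mathsf c)},\qquad\mathsf s=\sqrt{1-\mathsf c^2},\qquad\mathsf s'=\sqrt{1-\mathsf c'^2}.$$
All four numbers lie in $(0,1)$, because $\xi(1+\mathsf c)>\xi+\tau>1$. Let
$$E=\begin{pmatrix}\xi\mathsf c&-\xi\mathsf s&0\\ \xi^2\mathsf s&\xi\rho+\xi^2\mathsf c&0\\0&0&1\end{pmatrix}\begin{pmatrix}1&0&0\\0&\mathsf c'&-\mathsf s'\\0&\mathsf s'&\mathsf c'\end{pmatrix}.$$
Using $\xi\rho\,\mathsf c+\xi^2=1$, one finds that $\det E=\xi$ and $\operatorname{tr}E=\xi+\rho+\xi\mathsf c$, and that the principal $2\times2$ minors sum to $1+\xi(\rho+\xi\mathsf c)$. The characteristic polynomial of $E$ is therefore
$$(t-\xi)\big(t^2-(\rho+\xi\mathsf c)t+1\big).$$
Since $0<\rho+\xi\mathsf c<2$, the eigenvalues are $\xi,\zeta,\bar\zeta$, with $|\zeta|=1$ and $\zeta\notin\mathbb R$. The matrix $D=\rho E^{-T}$ has eigenvalues $\lambda,\rho\zeta,\rho\bar\zeta$.

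With $\mathbf e=(1,0,0)^T$, define
$$x_k=D^k(I-D)^{-1}\mathbf e,\qquad g_k=(\rho E)^k\mathbf e,\qquad B_k=E^k(E^k)^T .$$
Then $x_k\to0$ and $s_k=-D^k\mathbf e=-B_k^{-1}g_k$. Moreover
$$g_k^Ts_k=-\rho^{2k},\qquad g_{k+1}^Ts_k=-\tau\rho^{2k}. \tag{17}$$
We have $y_0=\xi^2(-1,\rho\mathsf s,0)^T$ and $y_0^Ts_0=\xi^2$. Direct multiplication gives
$$EE^T=\begin{pmatrix}\xi^2&-\xi^2\rho\mathsf s&0\\-\xi^2\rho\mathsf s&1+\xi^2\rho^2\mathsf s^2&0\\0&0&1\end{pmatrix}=I-\mathbf e\mathbf e^T+\frac{y_0y_0^T}{y_0^Ts_0}.$$
So $B_1$ is the BFGS update of $B_0=I$. Multiplying by $E^k$ on the left and by its transpose on the right shows that $B_{k+1}$ is the BFGS update of $B_k$ for every $k$.

### The function

Choose linear coordinates $(u,v)\in\mathbb R\times\mathbb C$ in which $D(u,v)=(\lambda u,\rho\zeta v)$. The first coordinate is $u=w^Tx$, where $Ew=\xi w$.

We have $w_1\ne0$. Otherwise the first row of $Ew=\xi w$ gives $\mathsf c'w_2=\mathsf s'w_3$, the second row then gives $w_2=0$, and so $w=0$. Hence $u(x_0)=w_1/(1-\lambda)\ne0$, and we may scale so that $x_0=(1,v_0)$.

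Write the covector $g_0$ in these coordinates as $(g_u,g_v)$. Since $\mathbf e$ is not an eigenvector of $E$, we have $g_v\ne0$. By affine invariance, we may work in these coordinates from now on.

Put $\nu=(1-\rho^2)|g_v|^2$. Choose a smooth function $\Phi:(0,\infty)\to\mathbb C$ with
$$\Phi(\lambda u)=\rho\zeta\,\Phi(u),\qquad\Phi(1)=v_0-g_v/\nu,\qquad\Phi'(1)=-g_ug_v/|g_v|^2 .$$
To do so, take a bump function supported close to $1$ with this value and derivative, and add its rescaled copies, whose supports are disjoint. Set $\Phi=0$ for $u\le0$. Since $\rho=\lambda^j$, we have $|\Phi^{(i)}(u)|=O(u^{j-i})$ for $u>0$. So $\Phi$ is $C^{j-1}$ on $\mathbb R$. Define
$$f(u,v)=\tfrac\nu2\,|v-\Phi(u)|^2 .$$

By construction, $\nabla f(x_0)=g_0$ and $f(Dx)=\rho^2f(x)$. Therefore $\nabla f(x_k)=g_k$ and $f(x_k)=\rho^{2k}f(x_0)$. The choice of $\nu$ gives
$$f(x_k)-f(x_{k+1})=\tfrac12\rho^{2k}=\tfrac12|g_k^Ts_k| .$$
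With (17), this shows that every unit step satisfies the strong Wolfe conditions. The orbit is thus a BFGS run on $f$.

The function satisfies $\|\nabla f\|^2\ge\|\nabla_vf\|^2=2\nu f$ everywhere, and it is $C^{j-1}$. Taking $j\ge4$ as large as desired proves the last sentence of the theorem.

### The threshold case

Let $j=2$. The Hessian of $f$ need not be Lipschitz, so we modify $f$ away from the orbit. Let $\vartheta$ be a smooth compactly supported function on $\mathbb C$ that equals $1$ near the disc of radius $|v_0|$. Replace $\Phi(u)$ by
$$\tilde\Phi(u,v)=\vartheta(v/u)\,\Phi(u)\quad(u>0),\qquad\tilde\Phi(u,v)=0\quad(u\le0).$$
Since $|v/u|\le|v_0|$ at every $x_k$, this does not change $f$ near any iterate.

The function $\tilde\Phi$ is smooth away from the origin, and its $i$-th derivatives are $O(\|x\|^{2-i})$. Hence the $i$-th derivatives of $f-\frac\nu2|v|^2$ are $O(\|x\|^{3-i})$ near $0$, for $i\le3$. So $f$ is $C^2$ with a Lipschitz Hessian near $0$.

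Moreover $\nabla_vf=\nu\,(I-\partial_v\tilde\Phi)^T(v-\tilde\Phi)$, and $\partial_v\tilde\Phi\to0$ at the origin. So $0$ is a PŁ minimizer.

Finally, $\|g_k\|\asymp\rho^k$ because $g_v\ne0$, and $\|s_k\|\asymp\lambda^k$ because $u(x_0)\ne0$. By (17), $\cos\theta_k\asymp\xi^k$. The eigenvalues of $E$ give $\operatorname{cond}(B_k)\asymp\xi^{-2k}$. For $j=2$ we have $\xi^2=\rho$, which gives the stated relations. ∎

## 6. Application to wide networks

Fix data $(\xi_i,b_i)$, $i=1,\dots,N$, and a $C^3$ activation $\sigma$ whose first three derivatives are bounded. Consider the two-layer network of width $\ell$, with loss
$$f=\tfrac12\|F\|^2,\qquad F_i(w_1,\dots,w_\ell)=\frac1{\sqrt\ell}\sum_{j=1}^\ell a_j\,\sigma(w_j^T\xi_i)-b_i .$$
The $a_j$ are fixed uniform random signs and the initial weights are standard Gaussian, all independent. Assume, as is usual in this regime [LZB], that the kernel matrix with entries $\xi_i^T\xi_{i'}\,\mathbb E[\sigma'(w^T\xi_i)\sigma'(w^T\xi_{i'})]$ is positive definite.

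**Corollary 8.** With probability tending to $1$ as $\ell\to\infty$, BFGS with $B_0=I$ converges Q-superlinearly to a point of zero loss, and $f(x_k)\le(C'/k)^kf(x_0)$ for all $k\ge1$. The constant $C'$ does not depend on the width.

*Proof.* In operator norm, $DF=O(1)$ everywhere. The derivatives $D^2F$ and $D^3F$ are $O(\ell^{-1/2})$, because they are block diagonal in $j$. At initialization, $\mathbb E\|F\|^2=O(1)$, and $DF\,DF^T$ converges in probability to the kernel matrix by the law of large numbers.

With probability tending to $1$, we therefore have $\|F(x_0)\|\le\ell^{1/8}$, and on the ball of radius $R=\ell^{1/4}$ about $x_0$ we have $\|F\|=O(\ell^{1/4})$ and $DF\,DF^T\succeq\mu I$ for a fixed $\mu>0$. So (A) holds on this ball with $f^*=0$, with fixed constants $\mu\le1\le L$, and with $M=O(\ell^{-1/4})$. Condition (3) holds for large $\ell$. At a point of zero loss the Hessian is $DF^TDF$, so $r\le N$. Theorem 1 applies. ∎

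**Scope.** We have not tried to optimize the exponents $6$ in (3) and $30$ in Corollary 2. Theorem 3 excludes DFP, as does the global theory for convex functions in [BNY]. We do not treat limited-memory or Riemannian variants.
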